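# The Martín–Milman uncertainty inequality by a choice of sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martín and Milman proved an $L^1$ uncertainty inequality for isoperimetric weights on metric measure spaces. Their proof uses a localized Poincaré inequality and a separate argument for each of three normalizations. We show that, after replacing $f$ by $-f$ if necessary, it is enough to estimate the positive part of $f$. The whole theorem, with the same constants, then follows by integrating one inequality for sets. We also give a short proof of the $L^p$ version, with explicit constants.

## 1. The theorem

Let $(\Omega,d)$ be a metric space with a nonzero Borel measure $\mu$ that is finite on compact sets. Put $H=\mu(\Omega)/2\in(0,\infty]$. For a Lipschitz function $f$ and a Borel set $A$ of finite measure, let

$$
|\nabla f|(x)=\limsup_{y\to x}\frac{|f(y)-f(x)|}{d(x,y)},\qquad
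\mu^+(A)=\liminf_{h\downarrow0}\frac{\mu(A_h)-\mu(A)}{h},
$$

where $A_h=\{x:d(x,A)<h\}$, and $|\nabla f|=0$ at isolated points. We write $f_\pm=\max(\pm f,0)$, and $\|\nabla f\|_p$ for the $L^p(\mu)$ norm of $|\nabla f|$.

The isoperimetric profile is $I(s)=\inf\{\mu^+(A):\mu(A)=s\}$. Martín and Milman [MM] assume that $I$ is continuous and concave with $I(0)=0$. They also assume that it is symmetric about $H$ if $H<\infty$, and increasing if $H=\infty$. We need only two consequences: for finite $s\in(0,H]$, the function $I(s)$ is nondecreasing and $I(s)/s$ is nonincreasing.

A measurable function $w\ge0$ is an *isoperimetric weight*, with constant $C=C(w)>0$, if for every $r>0$ the number $a=\min\{\mu\{w\le r\},H\}$ satisfies $a\le Cr\,I(a)$. Since $I(s)/s$ is nonincreasing, this says that

$$
s\le Cr\,I(s)\qquad\text{for all finite } s \text{ with } 0\le s\le\min\{\mu\{w\le r\},H\}. \tag{1}
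$$

Call a Borel set *small* if its measure is finite and at most $H$. We consider Lipschitz functions $f:\Omega\to\mathbb R$ satisfying one of two conditions:

- **(a)** both $\{f>0\}$ and $\{f<0\}$ are small;
- **(b)** $\mu(\Omega)<\infty$, $f$ is integrable, and $\int f\,d\mu=0$.

If $\mu(\Omega)<\infty$, then (a) says exactly that $0$ is a median of $f$. If $\mu(\Omega)=\infty$, then (a) holds for every compactly supported $f$. Thus (a) and (b) cover all three normalizations in [MM], and the following statement contains the main theorem of that paper.

**Theorem 1** ([MM, Theorem 3]). *Let $w$ be an isoperimetric weight with constant $C$, and let $f$ be a Lipschitz function satisfying (a) or (b). Then for all $\alpha,r>0$,*

$$
\|f\|_1\le 2Cr\,\|\nabla f\|_1+2r^{-\alpha}\|w^\alpha f\|_1 .
$$

### Earlier proofs

Dall'Ara and Trevisan [DT] introduced the isoperimetric approach to such inequalities and proved them on groups and homogeneous spaces. Martín and Milman extended the method to the setting above. Theirs is the simplest earlier proof of Theorem 1 that I know. It has five parts:

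1. The coarea inequality, quoted from the literature.
2. A localized Poincaré inequality, which bounds $\int_E|f-m|\,d\mu$ for a median $m$ and an arbitrary measurable set $E$. The levels above and below $m$ are estimated separately and then joined using the symmetry of $I$.
3. The case of median zero, deduced from part 2.
4. The case of mean zero, where $f$ is recentred at its median and the error $|m|\,\mu\{w\le r\}$ is estimated.
5. A separate level-set computation for infinite measure.

The proof in [DT] has the same structure. In the compact case it also treats large and small $r$ separately.

### What is new

We show that parts 2, 3 and 4 are unnecessary. Under each normalization, one of $f_+$ and $f_-$ carries **at least half of the $L^1$ norm on at most half of the space**. The computation of part 5, applied to that one function, proves the whole theorem. There is no Poincaré inequality, no recentring, no error term, and no passage from a set to its complement.

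For $p>1$, a truncation reduces (b) to (a) and gives [MM, Theorem 4] with explicit constants (Section 3).

The contribution is these two reductions. The other ingredients are known:

- Splitting along $\{w\le r\}$ and passing to $L^p$ by the chain rule are as in [DT].
- The use of the two monotonicity properties of $I$ is from [MM].
- Integrating an isoperimetric inequality over level sets goes back to Maz'ya and to Federer and Fleming; see [M].
- Restricting to the smaller of the sets $\{f>0\}$ and $\{f<0\}$ is familiar from Cheeger's eigenvalue estimate [Ch].

## 2. Proof of Theorem 1

We use the standard coarea inequality: if $f$ is Lipschitz and $P=\{f>0\}$ has finite measure, then

$$
\int_0^\infty\mu^+(\{f>t\})\,dt\le\int_P|\nabla f|\,d\mu. \tag{2}
$$

Its proof is recalled at the end of this section, so that no result is taken from elsewhere.

**Step 1: choose the sign.** Replacing $f$ by $-f$ if necessary, we may assume that

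$$
P=\{f>0\}\ \text{ is small}\qquad\text{and}\qquad \|f\|_1\le2\int_P f\,d\mu. \tag{3}
$$

Indeed, under (a) both signs have the first property, and at least one has the second. Under (b) both signs have the second property, because $\int f_+\,d\mu=\int f_-\,d\mu$, and at least one has the first.

**Step 2: an inequality for sets.** Let $A$ be small and put $s=\mu(A\cap\{w\le r\})$. By (1) and the monotonicity of $I$,

$$
s\le Cr\,I(s)\le Cr\,I(\mu(A))\le Cr\,\mu^+(A).
$$

On the rest of $A$ we have $1\le(w/r)^\alpha$. Hence

$$
\mu(A)\le Cr\,\mu^+(A)+\int_A(w/r)^\alpha\,d\mu. \tag{4}
$$

**Step 3: integrate.** For $t>0$ the set $\{f>t\}\subset P$ is small. Apply (4) to it and integrate over $t>0$. Tonelli's theorem and (2) give

$$
\int_P f\,d\mu\le Cr\int_P|\nabla f|\,d\mu+r^{-\alpha}\int_P w^\alpha f\,d\mu. \tag{5}
$$

Together with (3), this proves the theorem. $\square$

**Proof of (2).** This is the usual argument; see [BH] or [ADG, Lemma 3.2]. Let $L$ be a Lipschitz constant for $f$, and put $f_h(x)=\sup_{d(x,y)<h}f(y)$. Directly from the definitions,

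$$
\{f_h>t\}=\{f>t\}_h,\qquad 0\le\frac{f_h-f}{h}\le L,\qquad \limsup_{h\downarrow0}\frac{f_h-f}{h}\le|\nabla f|.
$$

If $Lh<t$, the open set $\{f_h>t\}$ is contained in $P$. So for each $t>0$,

$$
\mu^+(\{f>t\})=\liminf_{h\downarrow0}\frac1h\,\mu\big(P\cap\{f\le t<f_h\}\big).
$$

This function of $t$ is measurable: $\mu(A_h)$ is left-continuous in $h$, so the lower limit may be taken over rational $h$. Now take $h=1/n$. By Fatou's lemma and Tonelli's theorem,

$$
\int_0^\infty\mu^+(\{f>t\})\,dt\le\liminf_{n\to\infty}\int_P n\,(f_{1/n}-f)\,d\mu\le\int_P|\nabla f|\,d\mu.
$$

The last step is the reverse Fatou lemma, which applies because the integrands are bounded by $L$ and $\mu(P)<\infty$. $\square$

## 3. The $L^p$ inequality

The obstacle for $p>1$ is that taking powers destroys the condition $\int f\,d\mu=0$. Both [DT] and [MM] recentre $f|f|^{p-1}$ at its median and estimate the resulting error terms. We instead reduce (b) to (a) before taking powers. The reduction involves neither the weight nor the profile.

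**Theorem 2.** *Under the hypotheses of Theorem 1, for all $1\le p<\infty$ and $\alpha,r>0$,*

$$
\|f\|_p\le\kappa\Big(pCr\,\|\nabla f\|_p+r^{-\alpha}\|w^\alpha f\|_p\Big),
$$

*where $\kappa=1$ under (a) and $\kappa=2$ under (b).*

In particular, the inequality $\|f\|_p\le Dr\|\nabla f\|_p+2r^{-\alpha}\|w^\alpha f\|_p$ of [MM, Theorem 4] holds with $D=2pC(w)$.

**Proof.** Steps 2 and 3 prove (5) for every Lipschitz function whose positivity set is small. For $p=1$, case (a) follows by adding (5) for $f$ and for $-f$, and case (b) is Theorem 1. So let $p>1$.

*Case (a).* Fix $N>0$, and put $u=\min(|f|,N)$ and $F=\operatorname{sgn}(f)\,u^p$. Then $F$ is Lipschitz and satisfies (a), and the chain rule gives $|\nabla F|\le pu^{p-1}|\nabla f|$. Apply (5) to $F$ and to $-F$, whose positivity sets are disjoint. Adding the results and using Hölder's inequality, we get

$$
\begin{aligned}
\|u\|_p^p&\le\int u^{p-1}\Big(pCr\,|\nabla f|+r^{-\alpha}w^\alpha|f|\Big)\,d\mu\\
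&\le\|u\|_p^{p-1}\Big(pCr\,\|\nabla f\|_p+r^{-\alpha}\|w^\alpha f\|_p\Big).
\end{aligned}
$$

The norm $\|u\|_p$ is finite, because $u$ is bounded and vanishes outside a set of finite measure. It is positive unless $f=0$ almost everywhere, in which case there is nothing to prove. Divide by $\|u\|_p^{p-1}$ and let $N\to\infty$.

*Case (b).* Replacing $f$ by $-f$ if necessary, assume that $f$ has a median $-b\le0$. Then $\{f>0\}$ and $\{f<-b\}$ are small, and $\mu\{f\le-b\}\ge H$. Write $f=g-k$, where

$$
g=f_+-(f_--b)_+,\qquad k=\min(f_-,b).
$$

The function $g$ satisfies (a). It is obtained by composing $f$ with a $1$-Lipschitz function that fixes $0$, so $|g|\le|f|$ and $|\nabla g|\le|\nabla f|$. By case (a), it therefore suffices to show that $\|f\|_p\le2\|g\|_p$.

Put $J=\int f_+\,d\mu=\int f_-\,d\mu$. Since $k=b$ on $\{f\le-b\}$ and $0\le k\le f_-$, we have $bH\le\int k\,d\mu\le J$. Hence

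$$
\|k\|_p^p\le b^{p-1}J\le H^{1-p}J^p\le\|f_+\|_p^p\le\|g\|_p^p,
$$

where the third inequality is Hölder's inequality on the small set $\{f>0\}$. Thus $\|f\|_p\le\|g\|_p+\|k\|_p\le2\|g\|_p$. $\square$

## 4. Remarks

**Multiplicative form.** Suppose that both norms on the right of Theorem 2 are finite. Choosing $r$ to make the two terms equal gives

$$
\|f\|_p\le2\kappa\,\big(pC\,\|\nabla f\|_p\big)^{\frac{\alpha}{\alpha+1}}\,\|w^\alpha f\|_p^{\frac1{\alpha+1}}.
$$

If one of the norms vanishes, let $r\to0$ or $r\to\infty$ instead. In particular, $\|f\|_1^2\le16\,C\,\|\nabla f\|_1\|wf\|_1$.

**A stronger conclusion.** By (3) and (5), both integrals on the right of Theorem 1 may be restricted to a single small set, which is either $\{f>0\}$ or $\{f<0\}$.

**The factor 2 on the gradient term is optimal.** Suppose that

$$
\|f\|_1\le c\,Cr\|\nabla f\|_1+c'r^{-\alpha}\|w^\alpha f\|_1
$$

always holds under (b), with absolute constants $c$ and $c'$. Take $d\mu=\frac12e^{-|x|}dx$ on $\mathbb R$, whose profile is $I(s)=\min(s,1-s)$ (see [BH]). Take $w\equiv1$, so that $C=1$. Letting $\alpha\to\infty$ with $r>1$, and then $r\downarrow1$, gives $\|f\|_1\le c\|\nabla f\|_1$.

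For $T>0$ put $\varepsilon=e^{-T}/2$ and $f(x)=(x-T)_+-\varepsilon$. Then $\int f\,d\mu=0$, $\|\nabla f\|_1=\varepsilon$ and $\|f\|_1=2\varepsilon e^{-\varepsilon}$. Letting $T\to\infty$ gives $c\ge2$. So discarding one sign of $f$ in Step 1 loses nothing in this constant.
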